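\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\st}{st}

\title{Rational orchards and torsion on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the orchard problem over $\Q$ for large point sets with no four points collinear. The maximum number of three-point lines is $n(n-2)/8+c(n)$, where $c$ is an explicit periodic function, built from Mazur's list of torsion groups, whose largest value is $15$. We also classify the optimal configurations. The same holds over every real number field, and with any fixed bound on the number of collinear points.

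We then determine, in every rank, the asymptotic maximum number of non-bases of a sparse paving matroid representable over such a field. Mazur's theorem, which says that large elliptic matroids are not representable over $\Q$, thus extends to a sharp density theorem for all sparse paving matroids. Conversely, the density theorem implies uniform boundedness of torsion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main theorems}

Let $K$ be a subfield of $\R$ and fix $k\ge3$. For a finite set $P\subset\PP^2(K)$, write $t(P)$ for the number of lines containing at least three points of $P$. Let $t_{K,k}(n)$ be the maximum of $t(P)$ over the $n$-point sets with at most $k$ points on any line, and call a set attaining it \emph{optimal}. For $k=3$ this is Sylvester's orchard problem. In matroid language, $t_{K,3}(n)$ is the largest number of non-bases of a rank-$3$ sparse paving matroid on $n$ elements representable over $K$.

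The elliptic matroid $\cT_n$, whose non-bases are the zero-sum triples in $\Z/n\Z$, has $\lfloor n(n-3)/6\rfloor+1$ non-bases. It is representable over $\R$ \cite{BGS}, and Green and Tao \cite{GT} proved that for large $n$ no real configuration has more three-point lines. Borisov and Roulleau \cite{BR} over $\C$, and Baker \cite{Baker} over $\Z[1/n]$, identified the realization space of $\cT_n$ for $n\ge10$ with an open subset of the modular curve $X_1(n)$. Baker deduced that the prime-order case of Mazur's theorem \cite{Mazur} is equivalent to the non-representability of $\cT_p$ over $\Q$ for $p\ge11$.

This excludes one family of matroids. It leaves open whether other rational configurations are nearly as rich. The structure theorem of Green and Tao, which applies only within $o(n^2)$ of the real optimum, does not separate the rational problem from the real one in the leading term. In the other direction, the classical configuration of consecutive integer points on $y=x^3$ has about $n^2/8$ three-point lines. Our first result gives the exact answer.

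\begin{theorem}[The rational orchard theorem]\label{thm:Q}
There is an explicit function $c\colon\Z\to[0,15]$, of period dividing $20160$, such that for every $k\ge3$ and all sufficiently large $n$,
\[
t_{\Q,k}(n)=\frac{n(n-2)}8+c(n).
\]
One has $c(n)=15$ if and only if $n\equiv48\pmod{64}$. In that case, writing $n=16(2m+1)$, the optimal sets are exactly the sets
\[
\{T+jQ: T\in E(\Q)_{\mathrm{tors}},\ |j|\le m\},
\]
where $E$ is a smooth plane cubic over $\Q$ with origin at a flex, $E(\Q)_{\mathrm{tors}}\cong\Z/2\Z\times\Z/8\Z$, and $Q\in E(\Q)$ has infinite order.
\end{theorem}

To define $c$ and to treat other fields, we need some notation. A \emph{cubic over $K$} is a geometrically integral plane cubic $C/K$ with a chosen smooth $K$-point $O$. Then $G_C=C^{\sm}(K)$ is an abelian group with identity $O$. There is a \emph{line-section constant} $\lambda\in G_C$ such that three distinct points of $G_C$ are collinear exactly when their sum is $\lambda$.

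We say that $K$ has \emph{torsion bound} $B$ if every $G_C$ has at most $B$ torsion elements. A number field has a torsion bound depending only on its degree. For smooth cubics this is Merel's theorem \cite{Merel}, and for singular ones the torsion consists of roots of unity in an extension of degree at most $2$. Let $\cH(K)$ be the set of finite abelian groups $H$ such that $H\times\Z$ embeds in some $G_C$.

For a finite abelian group $H$, put $h=|H|$, $\tau=|H[2]|$ and $z=|H[3]|$. Write $[N]_q$ for the least nonnegative residue of $N$ modulo $q$, and set
\begin{align}
g_H(N)&=\tfrac14\min\bigl\{[N]_{2h},\,(2\tau-1)(2h-[N]_{2h})\bigr\}-\tfrac14[N]_h\,(h-[N]_h),\label{eq:g}\\
c_H(n)&=\frac{h^2}{24}-\frac h4+\max\Bigl\{\frac{(1-e)z}3+g_H(N_1)+g_H(N_2)-\frac38\Bigl(N_1-N_2+\frac{2eh}3\Bigr)^2\Bigr\}.\label{eq:c}
\end{align}
The maximum is over $e\in\{0,1\}$ and integers $N_1,N_2$ with $N_1+N_2=n+(2e-1)h$. Since $g_H$ is periodic, only boundedly many terms compete, and $c_H$ has period dividing $4h$.

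\begin{theorem}[Orchards over real number fields]\label{thm:K}
Let $K\subset\R$ have torsion bound $B$. For $n\ge n_0(k,B)$,
\[
t_{K,k}(n)=\frac{n(n-2)}8+\max_{H\in\cH(K)}c_H(n).
\]
Every optimal set lies on a cubic $C$ over $K$, in a coset of a subgroup $H\times\Z$ of $G_C$. It consists of consecutive cosets of $H$, of which at most two at each end are incomplete.
\end{theorem}

The function $c$ of Theorem~\ref{thm:Q} is the maximum of $c_H$ over Mazur's fifteen groups.

There is also a sharp result in higher rank. Suppose that $n$ points of $\PP^{r-1}$ have at most $r$ on any hyperplane, so that they represent a sparse paving matroid of rank $r$. They span at most $n^{r-1}/r!$ hyperplanes with $r$ points. Over $\R$ this is attained asymptotically by torsion points on elliptic normal curves; see Lin and Swanepoel \cite{LS2}. Put
\[
\sigma_r=\frac1\pi\int_{-\infty}^{\infty}\Bigl(\frac{\sin x}{x}\Bigr)^r dx,
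\qquad\text{so that}\quad \sigma_3=\tfrac34,\quad\sigma_4=\tfrac23,\quad\sigma_5=\tfrac{115}{192}.
\]

\begin{theorem}[Rational sparse paving matroids of any rank]\label{thm:rank}
Let $K\subset\R$ have a torsion bound, and let $r\ge3$. Among $n$-point subsets of $\PP^{r-1}(K)$ with at most $r$ points on any hyperplane, the maximum number of $r$-point hyperplanes is
\[
(\sigma_r+o(1))\frac{n^{r-1}}{r!}.
\]
\end{theorem}

These theorems have definite limits. They use the theorems of Mazur and Merel and do not reprove them; Section~\ref{sec:complement} shows that such an input is unavoidable. We do not treat totally complex number fields or sets with unboundedly many collinear points, and our threshold $n_0$ is not explicit.

\subsection{Overview of the proofs}

The geometric input is the following recent theorem, which confirms the bounded-collinearity form of a conjecture of Elekes and Szab\'o \cite{ES}.

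\begin{theorem}[\cite{CT}]\label{thm:CT}
For every $k$ and $\delta>0$ there is $\eta>0$ such that the following holds for large $n$. Let $P$ be a set of $n$ points in the real plane with at most $k$ on a line. Every family of at least $\delta n^2$ collinear triples of $P$, lying on distinct lines, contains at least $\eta n^2$ triples whose points lie on one irreducible cubic.
\end{theorem}

As in Green and Tao's solution of the real problem, we first put almost all points on a cubic, then remove the others, and finally optimize in the group. The last stage is quite different from the real case, since the group has no large finite subgroups.

A homomorphism to $\R$ with finite kernel divides the points into two classes, neither of which contains a collinear triple. This is the source of the constant $1/8$. Near equality forces a long arithmetic progression, and a limit argument then shows that the set is close to a symmetric interval in $H\times\Z$. For such sets, once the sizes of the two classes are fixed, the number of triples is a \emph{linear} function of the set. It can therefore be maximized exactly by a greedy choice. Points off the cubic are handled by the convexity method of Elekes, Nathanson and Ruzsa \cite{ENR}.

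In higher rank we project from the points of the configuration, as in \cite{LS1,LS2}, and intersect the resulting cones to recover a curve of arithmetic genus one. A rearrangement inequality then gives the constant $\sigma_r$.

\subsection{Structure of the paper}

Part~\ref{part:plane} treats the plane. Sections~\ref{sec:color}--\ref{sec:inverse} concern abelian groups alone. Section~\ref{sec:off} deals with points off a cubic, and Section~\ref{sec:completion} proves Theorems~\ref{thm:Q} and~\ref{thm:K}. Part~\ref{part:rank} proves Theorem~\ref{thm:rank} in Sections~\ref{sec:sums} and~\ref{sec:curve}. Section~\ref{sec:complement} discusses the converse.

\part{The planar problem}\label{part:plane}

\section{Triples in groups with bounded torsion}\label{sec:color}

Let $G$ be an abelian group with at most $B$ torsion elements, and fix $\lambda\in G$. A \emph{triple} is a three-element subset of $G$ with sum $\lambda$. For finite $A\subset G$, let $t(A)$ be the number of triples in $A$. For $b\in G$, let $\deg_A(b)$ be the number of triples in $A\cup\{b\}$ containing $b$.

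The group generated by $A$ and $\lambda$ has a homomorphism $\pi$ to $\R$ whose kernel is its torsion subgroup. Put $w=\pi-\pi(\lambda)/3$. Then $w$ sums to zero on each triple, and its fibers have at most $B$ elements. Split $A$ into $A_+,A_0,A_-$ according to the sign of $w$, with sizes $n_+,n_0,n_-$. A \emph{cross pair} consists of an element of $A_+$ and an element of $A_-$. It is \emph{open} if it lies in no triple of $A$.

\begin{lemma}\label{lem:color}
If $|A|=n$ and there are $u$ open cross pairs, then
\[
t(A)\le\frac{n^2}8+B^2-\frac{(n_+-n_-)^2}8-\frac u2.
\]
\end{lemma}

\begin{proof}
At most $B^2$ triples lie in $A_0$. Every other triple either contains two cross pairs, or consists of one cross pair and an element of $A_0$. There are at most $n_0(n-n_0)/2$ triples of the second kind. A pair lies in at most one triple, so
\[
2t(A)\le n_+n_--u+\frac{n_0(n-n_0)}2+2B^2
=\frac{n^2-n_0^2-(n_+-n_-)^2}4-u+2B^2.\qedhere
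\]
\end{proof}

\section{Ladders and the exact count}\label{sec:ladders}

\begin{definition}
A \emph{ladder} in $G$ is a coset $\Omega$ of a subgroup $H\times\Z$, with $H$ finite, such that $\lambda-\Omega-\Omega=\Omega$. Its \emph{rungs} are the cosets of $H$ in $\Omega$.
\end{definition}

Number the rungs consecutively and subtract a suitable element of $\frac13\Z$. This gives a \emph{level function} $w$ on $\Omega$ such that $w(a)+w(b)+w(c)=0$ whenever $a+b+c=\lambda$. After changing its sign if necessary, $w(\Omega)=\Z+e/3$ with $e\in\{0,1\}$. We use this $w$ to define $A_\pm$ and $A_0$ for $A\subset\Omega$.

A finite set $A\subset\Omega$ is \emph{full} if it contains every $a\in\Omega$ with $|w(a)|\le\frac12\max_A|w|$. For $c\in\Omega$ with $w(c)\ne0$, let $\cost(c)$ be the number of unordered pairs $\{a,b\}$ in $\Omega$, with $a=b$ allowed, such that $a+b+c=\lambda$ and both $w(a)$ and $w(b)$ have sign opposite to $w(c)$.

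\begin{lemma}\label{lem:linear}
If $A\subset\Omega$ is full, then
\[
t(A)=t(A_0)+n_+n_--\sum_{c\in A_+\cup A_-}\cost(c).
\]
\end{lemma}

\begin{proof}
Fix $c\in A_+\cup A_-$. The pairs counted by $\cost(c)$ partition the elements of $\Omega$ whose level has the opposite sign and smaller absolute value. By fullness, each of these pairs contains one or two distinct elements of $A$. It contains two exactly when it forms a triple of $A$ with $c$. The number of such triples is therefore
\[
\#\{a\in A: w(a)w(c)<0,\ |w(a)|<|w(c)|\}-\cost(c).
\]
Summing over $c$ counts once each triple with no element of level zero. In that sum, the first term counts the cross pairs with unequal values of $|w|$. Each remaining cross pair lies in exactly one triple of $A$, because the rung of level zero is contained in $A$. These triples, together with those in $A_0$, are all the others.
\end{proof}

\begin{proposition}\label{prop:exact}
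Fix $H$, and let $n$ be large. Every full $n$-element subset $A$ of a ladder with rung group $H$ satisfies
\[
t(A)\le\frac{n(n-2)}8+c_H(n).
\]
If equality holds, then $A$ consists of consecutive rungs, at most two at each end being incomplete. Equality is attained by a subset of $G=H\times\Z$ for a suitable $\lambda$.
\end{proposition}

\begin{proof}
For $w(c)\ne0$, let $\nu$ be the number of levels of sign opposite to $w(c)$ and absolute value less than $|w(c)|$. Then $2\cost(c)=h\nu+\epsilon(c)$, where $\epsilon(c)$ is the number of $a\in\Omega$ with $2a=\lambda-c$. If $\nu$ is even, then $\epsilon$ vanishes on the rung of $c$. If $\nu$ is odd, it equals $\tau$ on $h/\tau$ elements of the rung and vanishes on the rest.

On the positive side $\nu$ runs through $0,1,2,\dots$. On the negative side it runs through $0,1,2,\dots$ if $e=0$, and through $1,2,\dots$ if $e=1$. Since $\tau\le h$, the cheapest elements on either side are obtained by filling rungs in order, taking the elements with $\epsilon=0$ first in each rung.

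Let $S(N)$ be the sum of the $N$ smallest costs on the positive side. For these $N$ elements,
\begin{align*}
\sum h\nu&=\tfrac12\bigl(N^2-hN+[N]_h(h-[N]_h)\bigr),\\
\sum\epsilon&=\tfrac12\bigl(N-[N]_{2h}\bigr)+\tau\max\bigl\{0,\,[N]_{2h}-2h+h/\tau\bigr\}.
\end{align*}
Comparison with \eqref{eq:g} gives
\[
S(N)=\frac{N^2-(h-1)N}4-g_H(N).
\]
The least total cost of $n_-$ elements on the negative side is $S(n_-+eh)$, because the rung with $\nu=0$ costs nothing. Put $N_1=n_+$ and $N_2=n_-+eh$. Since $n_0=(1-e)h$, we have $N_1+N_2=n+(2e-1)h$.

If $e=1$, then $A_0$ is empty. If $e=0$, inclusion--exclusion gives $t(A_0)=(h^2-3h+2z')/6$, where $z'\in\{0,z\}$ is the number of $a\in\Omega$ with $3a=\lambda$. Lemma~\ref{lem:linear} now yields
\[
t(A)\le(1-e)\frac{h^2-3h+2z}6+N_1(N_2-eh)-S(N_1)-S(N_2).
\]
Expanding and completing the square in $N_1-N_2$, we find that the right side equals
\[
\frac{n(n-2)}8+\frac{h^2}{24}-\frac h4+\frac{(1-e)z}3+g_H(N_1)+g_H(N_2)-\frac38\Bigl(N_1-N_2+\frac{2eh}3\Bigr)^2.
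\]
This proves the bound.

Equality requires the cheapest elements on each side. A given cost occurs in at most two rungs on a side, so $A$ has the stated shape.

Conversely, take $e,N_1,N_2$ attaining the maximum in \eqref{eq:c}. Let $\Omega=H\times\Z$ and $\lambda=(0,-e)$, so that $z'=z$ when $e=0$. Choose the cheapest $N_1$ positive elements, the cheapest $N_2-eh$ negative elements, and all elements of level zero. Since $|N_1-N_2|$ is bounded, this set is full for large $n$, and it gives equality.
\end{proof}

\begin{lemma}\label{lem:c-bounds}
If $H$ is trivial, then $c_H(n)\ge0$. For every $H$,
\[
c_H(n)\le\frac{h^2+6h+8z}{24},
\]
with equality if $n\equiv3h\pmod{4h}$. If $\tau<h$, this value arises in \eqref{eq:c} only from $e=0$ and $N_1=N_2\equiv h\pmod{2h}$.
\end{lemma}

\begin{proof}
For trivial $H$, take $e=0$ and $N_1=N_2$ when $n$ is odd, and take $e=1$ and $N_2=N_1+1$ when $n$ is even.

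In general, put $\rho=[N]_h$. If $[N]_{2h}=\rho$, then $4g_H(N)\le\rho-\rho(h-\rho)\le0$. If $[N]_{2h}=h+\rho$, then $4g_H(N)\le h+\rho-\rho(h-\rho)\le h$. Equality holds when $\rho=0$. Otherwise it requires $\rho=h-1$ and $2\tau-1\ge2h-1$. Substituting $g_H\le h/4$ in \eqref{eq:c} gives all the remaining assertions.
\end{proof}

\section{An inverse theorem}\label{sec:inverse}

We show next that a set which nearly attains the bound of Lemma~\ref{lem:color} is close to an interval in a ladder. We begin with a continuous model. For a discrete abelian group $\Delta$, write $(\gamma,s)$ for the coordinates on $\Delta\times\R$, and call $\gamma$ the \emph{class} of a point.

\begin{lemma}\label{lem:continuous}
Let $E\subset\Delta\times\R$ be a compact set without isolated points, on which $s$ takes both signs. Suppose that $-a-b\in E$ whenever $a,b\in E$ and $s(a)>0>s(b)$. Then $E=S\times[-\alpha,\alpha]$ for some $\alpha>0$ and some finite set $S$ with $-S-S=S$.
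\end{lemma}

\begin{proof}
Let $\alpha=\max_Es$ and $-\beta=\min_Es$. If $\beta>\alpha$, choose $b,b'\in E$ with $s(b)<s(b')<-\alpha$. Applying the hypothesis twice shows that the positive part of $E$ is stable under $a\mapsto a+b'-b$, which contradicts compactness. By symmetry, $\alpha=\beta$.

Take $b\in E$ with $s(b)=-\alpha$, and let $a\in E$ approach a point with $s=\alpha$ from below. The points $-a-b$ give a sequence $p_i\in E$ with $s(p_i)\to0^+$. Likewise there is a sequence $q_i\in E$ with $s(q_i)\to0^-$. We may assume that each sequence has constant class.

If $a\in E$ and $s(a)>s(p_i-q_i)$, then $-a-q_i\in E$, and hence $a-(p_i-q_i)\in E$. We can repeat this subtraction as long as $s$ remains positive. Only finitely many classes occur in $E$, so the class of $p_i-q_i$ has finite order. Letting $i\to\infty$, we conclude that $E$ contains $\{\gamma(a)\}\times[0,s(a)]$. The same argument applies on the negative side.

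Let $S_+$ and $S_-$ be the sets of classes occurring on the two sides. Each such class contains points with $|s|$ arbitrarily small, so $-S_+-S_-\subset S_+\cap S_-$. Comparing cardinalities gives $S_+=S_-=S$ and $-S-S=S$. Finally, take $s(b)=-\alpha$ again, and let $a$ run over points with small positive $s$ in every class of $S$. This shows that $E\supset S\times[0,\alpha]$, and the negative side is symmetric. A point of $E$ with $s=0$ is not isolated, so its class lies in $S$ as well.
\end{proof}

\begin{proposition}\label{prop:inverse}
Consider a sequence of data $(G,\lambda,A)$ with a common torsion bound $B$, such that $n=|A|\to\infty$ and $t(A)\ge n^2/8-O(n)$. Along a subsequence there are ladders $\Omega\subset G$, with a fixed rung group $H$, such that $A$ differs in $o(n)$ elements from
\[
\Pi=\{a\in\Omega:|w(a)|\le m\},\qquad m=\frac n{2h}.
\]
\end{proposition}

\begin{proof}
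\emph{Step 1: a long progression.}
Start with the function $w$ of Section~\ref{sec:color}. By Lemma~\ref{lem:color}, there are $O(n)$ open cross pairs, and $n_\pm=(\frac12+o(1))n$. For $y\in A_-$, put
\[
X_y=\{x\in A_+:w(x)<|w(y)|\}.
\]
At most $Bn$ cross pairs have equal values of $|w|$. After changing the sign of $w$ if necessary, we therefore have $\sum_y|X_y|\ge n^2/9$. Hence at least $n/18$ elements $y$ have $|X_y|\ge n/10$. For a suitable constant $M$, at least $n/20$ of them lie in at most $M$ open pairs, and these take at least $n/(20B)$ values of $w$.

The sets $X_y$ are nested. So we can choose two such elements $y,y'$ with $|w(y)|<|w(y')|$ and $|X_{y'}\setminus X_y|=O(1)$. Put $d=y-y'$, which has infinite order. For all but $2M$ elements $x\in X_y$, we have $x'=\lambda-y-x\in X_y$, and then $x+d=\lambda-y'-x'\in X_{y'}$. Thus $|(X_y+d)\setminus X_y|=O(1)$, and $X_y$ is a union of $O(1)$ progressions with difference $d$. One of them, say $I$, has length $\gg n$.

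\emph{Step 2: covering by progressions.}
All but $O(1)$ elements $y\in A_-$ lie in fewer than $|I|/2$ open pairs. For these, at least half of the progression $\lambda-y-I$ lies in $A$. A maximal disjoint family of such progressions has $O(1)$ members, and every other such progression meets a member of the family. Hence $A_-$ is covered by $O(1)$ progressions with difference $d$ and length $O(n)$.

One of these contains $\gg n$ elements of $A_-$. Using it in place of $I$ gives the same conclusion for $A_+$. Therefore
\[
A\subset\bigcup_{i=1}^{\ell}\{b_i+jd:|j|\le M'n\},
\]
where $\ell$ and $M'$ are bounded. We no longer need the original function $w$.

\emph{Step 3: passage to a limit.}
Embed $G$ in a divisible group and translate $A$ by a third of $-\lambda$, so that $\lambda=0$. Pass to an ultraproduct, keeping the same notation. Let
\[
L=\{jd:j=O(n)\},\qquad L^0=\{jd:j=o(n)\},
\]
and let $\Gamma$ be the group generated by $L$ and $b_1,\dots,b_\ell$. The standard part $\st(j/n)$ identifies $L/L^0$ with $\R$. As $\R$ is divisible, $\Gamma/L^0\cong\Delta\times\R$ with $\Delta=\Gamma/L$. We obtain a homomorphism $(\gamma,s)$ on $\Gamma$, and
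\[
s(b_i+jd)=s(b_i)+\st(j/n).
\]
Normalized counting measure on $A$ pushes forward to a probability measure on $\Delta\times\R$. This measure has compact support $E$ and is at most Lebesgue measure on each class. In particular, $E$ has no isolated points.

Cut each covering progression where $s$ changes sign. This gives an internal partition of $A$ into a part with $s\ge0$ and a part with $s\le0$. A triple inside one part has $s=0$ on all its elements, so there are $o(n^2)$ such triples. Every other triple contains two pairs joining the parts. Since $t(A)\ge n^2/8-o(n^2)$, both parts have size $(\frac12+o(1))n$, and all but $o(n^2)$ of the joining pairs lie in triples. Consequently all but $o(n)$ elements of $A$ are \emph{good}, meaning that all but $o(n)$ of their joining pairs lie in triples.

Let $a,b\in E$ with $s(a)>0>s(b)$. There are good elements mapping arbitrarily close to $b$, and $\gg n$ elements mapping into any given neighborhood of $a$. Their third points show that $-a-b\in E$. By Lemma~\ref{lem:continuous}, $E=S\times[-\alpha,\alpha]$.

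\emph{Step 4: filling the support.}
Let $U\subset E$ be the open set of points having a neighborhood $V$ such that all but $o(n)$ elements of $\Gamma$ over $V$ lie in $A$. The progression $I$ shows that $U$ is nonempty. If $a\in U$ and $b\in E$ have opposite signs, a good element near $b$ shows that $-a-b\in U$.

Thus a point of $U$ with $s=\rho>0$ gives $S\times(-\rho,\alpha-\rho)\subset U$, and symmetrically for negative $s$. It follows that $U$ contains points of both signs with $|s|$ arbitrarily small. Hence $U=S\times(-\alpha,\alpha)$. So, up to $o(n)$ elements, $A$ consists of all elements of $\Gamma$ over $E$.

\emph{Step 5: the ladder.}
Let $f=|S|$. Choose $a_1,\dots,a_f\in A$, one over each class of $S$, and put $\Omega=\bigcup_i(a_i+\Z d)$. The finitely many relations expressing $-S-S=S$ give $-\Omega-\Omega=\Omega$ for almost every term of the sequence.

A set with this property is closed under $(a,b,c)\mapsto a+b-c$, so it is a coset of a subgroup. For $\Omega$, this subgroup lies in the original group $G$ and contains $\Z d$ with index at most $f$. Hence $\Omega$ is a ladder; let $w$ now denote its level function.

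Similarly $S$ is a coset of a subgroup of order $f$, and $3\gamma$ lies in this subgroup for each $\gamma\in S$. So each $a\in\Gamma$ over $S$ satisfies $3fa=jd$ with $j=O(n)$. Then $s(a)=\st(j/3fn)$ and $w(a)=jw_d/3f$, where $w_d$ is the change of level under addition of $d$. Since $1\le|w_d|\le f$, the function $s$ is a fixed nonzero multiple of $\st(w/n)$. Thus $A$ differs in $o(n)$ elements from a set $\{a\in\Omega:|w(a)|\le m\}$. Counting elements shows that we may take $m=n/2h$. Finally, undo the translation and pass to a subsequence on which $H$ is constant.
\end{proof}

\section{Points off a cubic}\label{sec:off}

We use the Szemer\'edi--Trotter theorem in the following form \cite{ENR,Szekely}: $M$ points and $N$ translates of the graph of a strictly convex function on an interval have $O((MN)^{2/3}+M+N)$ incidences.

\begin{lemma}\label{lem:off}
Let $C$ be a cubic over $\R$, let $A\subset G_C$ have $n$ elements, and let $q\in\PP^2(\R)\setminus C$. Then
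\[
\sum_{(x,y)}\deg_A(x)\deg_A(y)=O(n^{8/3}),
\]
where the sum is over pairs of distinct points of $A$ collinear with $q$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Any single line through $q$ contributes $O(n^2)$, so we may discard boundedly many lines. Choose affine coordinates $(u,v)$ in which the lines through $q$ are vertical and $C$ has equation
\[
F=v^3+p(u)v+s(u)=0,\qquad\deg p\le2,\quad\deg s\le3.
\]
If $p=0$, no vertical line contains two real points of $C$. So assume $p\ne0$. Irreducibility gives $s\ne0$. It also shows that $J=p^3/s^2$ is nonconstant, since otherwise a constant multiple of $s/p$ would be a root of $F$.

Discard the zeros of $p$, $s$, $J'$ and the discriminant of $F$. This leaves $O(1)$ intervals of values of $u$, and $J$ is injective on each. We need only consider those over which $F$ has three real roots $v_1,v_2,v_3$.

The Lie group $G_C$ has a homomorphism $\theta$ onto $\R$ or $\R/\Z$ with kernel of order at most $2$. Its differential is a constant multiple of the invariant form $du/F_v$. Let $\theta_i(u)$ be a real lift of $\theta$ along the $i$th branch. For $\{i,j,l\}=\{1,2,3\}$,
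\[
\frac{d\theta_j}{d\theta_i}=\frac{F_v(u,v_i)}{F_v(u,v_j)}=-\frac{v_i-v_l}{v_j-v_l}.
\]
This ratio determines $J$, so it is injective, and hence monotone, on the interval. Therefore the arc $\Gamma$ traced by $(\theta_i,\theta_j)$ is the graph of a strictly convex or strictly concave function. In the circle case, both of its projections have length at most $1$.

Consider the at most $n^2$ arcs
\[
\bigl(\theta(\lambda-a),\theta(\lambda-b)\bigr)-\Gamma,\qquad a,b\in A.
\]
In the circle case we lift everything to a bounded window in $\R^2$, which contains $O(n^2)$ lifts of points of $\theta(A)\times\theta(A)$. A pair $(x,y)$ on $\Gamma$, together with elements $a,b\in A$ such that $\lambda-a-x$ and $\lambda-b-y$ lie in $A$, gives an incidence between an arc and one of these points. Each incidence arises $O(1)$ times, and $(x,y)$ has at least $\deg_A(x)\deg_A(y)$ choices of $(a,b)$. The incidence bound finishes the proof.
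\end{proof}

\section{Completion of the planar problem}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $H\times\Z\subset G_C$. For any $\lambda\in G_C$, the linear system $|2O+\lambda|$ embeds $C$ as a plane cubic over $K$ with line-section constant $\lambda$. No four of its points are collinear. Proposition~\ref{prop:exact} therefore gives the lower bound for $t_{K,k}(n)$. The cuspidal cubic shows that the trivial group lies in $\cH(K)$, so Lemma~\ref{lem:c-bounds} gives
\begin{equation}\label{eq:lower}
t_{K,k}(n)\ge\frac{n^2}8-\frac n4.
\end{equation}

By Proposition~\ref{prop:exact}, it remains to show that every large optimal set is a full subset of a ladder on a cubic over $K$. Take a sequence of optimal sets $P$ with $n\to\infty$, allowing $K$ to vary among fields with torsion bound $B$. It suffices to prove the assertion along a subsequence.

\emph{Step 1: almost all points lie on one cubic.}
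Choose a triple on each line counted by $t(P)$, and fix $\delta>0$. Repeated application of Theorem~\ref{thm:CT} gives $O_\delta(1)$ distinct irreducible real cubics $C_i$ which together contain all but $\delta n^2$ of the chosen triples. Each contains $\gg_\delta n$ points of $P$. An irreducible real cubic is geometrically irreducible and is determined by ten of its points, so each $C_i$ is a cubic over $K$.

Put $n_i=|P\cap C_i|$. B\'ezout's theorem gives $\sum n_i\le n+O_\delta(1)$, and Lemma~\ref{lem:color} gives
\[
t(P)\le\delta n^2+\frac18\sum n_i^2+O_\delta(n).
\]
By \eqref{eq:lower}, $\max n_i\ge(1-8\delta-o(1))n$. Letting $\delta\to0$ slowly, we obtain a cubic $C$ over $K$ such that $A=P\cap G_C$ has $n-s$ elements, with $s=o(n)$.

\emph{Step 2: at most one point remains.}
We have $t(A)\ge t(P)-sn\ge n^2/8-o(n^2)$. By Lemma~\ref{lem:color}, there are $o(n^2)$ open cross pairs, and $n_\pm=(\frac12+o(1))n$. Hence all but $o(n)$ points $x\in A$ have $\deg_A(x)\ge n/5$.

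Lemma~\ref{lem:off} now shows that each $q\in P\setminus C$ lies on $o(n)$ lines containing two points of $A$, uniformly in $q$. A singular point of $C$ lies on no such line. At most $s^2$ lines contain two points of $P\setminus A$. Thus
\begin{equation}\label{eq:outliers}
t(P)\le t(A)+s\cdot o(n)\le\frac{(n-s)^2}8+B^2+s\cdot o(n).
\end{equation}
Comparison with \eqref{eq:lower} gives $s\le1$ for large $n$. In particular, $t(A)\ge|A|^2/8-O(n)$.

\emph{Step 3: exchanges.}
Apply Proposition~\ref{prop:inverse} to obtain $\Omega$ and $\Pi$, with $2hm=n+O(1)$. Counting pairs in $\Pi$ gives, uniformly in $b\in G_C$,
\begin{equation}\label{eq:degree}
\deg_A(b)=
\begin{cases}
\frac h2\max\{0,\,2m-|w(b)|\}+o(n),&b\in\Omega,\\
o(n),&b\notin\Omega.
\end{cases}
\end{equation}
For the second case, note that a triple containing $b\notin\Omega$ must contain another element outside $\Omega$.

By counting, there are $b_0\in\Omega\setminus A$ with $|w(b_0)|\le m+o(m)$, and $a_0\in A\cap\Omega$ with $|w(a_0)|\ge m-o(m)$. Thus $\deg_A(b_0)\ge n/4-o(n)$ and $\deg_A(a_0)\le n/4+o(n)$. If $s=1$, then $A\cup\{b_0\}$ has no four points collinear, and by \eqref{eq:outliers} it has more triples than $P$. Hence $P=A$.

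Replacing $a\in A$ by $b\in G_C\setminus A$ increases $t$ by at least $\deg_A(b)-\deg_A(a)-1$. Apply this with $b=b_0$, and then with $a=a_0$. Optimality and \eqref{eq:degree} give
\[
\{a\in\Omega:|w(a)|\le m-o(m)\}\subset A\subset\{a\in\Omega:|w(a)|\le m+o(m)\}.
\]
So $A$ is a full subset of $\Omega$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
By Mazur's theorem, the possible torsion groups of elliptic curves over $\Q$ are
\[
\Z/h\Z\quad(1\le h\le10\text{ or }h=12),\qquad
\Z/2\Z\times\Z/2j\Z\quad(1\le j\le4).
\]
This list is closed under taking subgroups. It contains the torsion groups of singular cubics over $\Q$, which are cyclic of order $1$, $2$, $4$ or $6$. Each group on the list occurs for a curve of positive rank; see \cite{AM,Dujella}. So the list is $\cH(\Q)$, and Theorem~\ref{thm:K} applies with $c=\max_Hc_H$. The least common multiple of the numbers $4h$ is $20160$.

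By Lemma~\ref{lem:c-bounds}, $c\ge0$, and $c_H\le10$ when $h\le12$. For the only larger group, $H=\Z/2\Z\times\Z/8\Z$, the lemma gives $c_H\le15$, with equality exactly when $n\equiv48\pmod{64}$. In that case an optimal set has $e=0$ and $N_1=N_2=16m$, so it consists of the complete rungs of levels $-m,\dots,m$. The rung of level zero contains a solution of $3a=\lambda$. This point is a flex, and taking it as origin gives the stated form. The converse follows from the proof of Proposition~\ref{prop:exact}.
\end{proof}

\part{Higher rank}\label{part:rank}

\section{Sums of $r$ elements}\label{sec:sums}

Again let $G$ have at most $B$ torsion elements. The two lemmas below adapt Pollard's inequality and the Riesz rearrangement inequality to such groups. Write $\chi_a$ for the indicator function of $[-a/2,a/2]\subset\R$.

\begin{lemma}\label{lem:three-sets}
Let $X,Y,W\subset G$ have sizes $a,b,c$. Then
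\[
\sum_{x\in W}1_X*1_Y(x)\le\int_{-c/2}^{c/2}\chi_a*\chi_b+B\min(a,b)+1.
\]
\end{lemma}

\begin{proof}
Choose a homomorphism $\pi$ from $\langle X,Y\rangle$ to $\R$ with kernel of order at most $B$. List $X$ and $Y$ in nondecreasing order of $\pi$. For $1\le i\le\min(a,b)$, consider the hook consisting of the pairs
\[
(x_i,y_j)\quad(j\le b-i+1),\qquad(x_l,y_{b-i+1})\quad(l\ge i).
\]
The hooks are disjoint, and the $i$th has $a+b-2i+1$ pairs. The sums along each arm are distinct. A sum occurring on both arms has the same image under $\pi$ as the sum at the corner. So the $i$th hook gives at least $a+b-2i+1-B$ distinct sums.

Using the first $v$ hooks, we get $\sum_x\min\{v,1_X*1_Y(x)\}\ge v(a+b-v-B)$. It follows that
\[
\sum_{x\in W}1_X*1_Y(x)\le vc+(a-v)(b-v)+Bv
\]
for each integer $0\le v\le\min(a,b)$. For real $v$ in this range, $(a-v)(b-v)=\int\max\{0,\chi_a*\chi_b-v\}$. Hence the minimum of $vc+(a-v)(b-v)$ is the integral in the statement. Rounding a minimizer to the nearest integer costs less than $1$.
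\end{proof}

\begin{lemma}\label{lem:r-sums}
If $A\subset G$ has $n$ elements and $\lambda\in G$, then $a_1+\dots+a_r=\lambda$ has at most $\sigma_rn^{r-1}+O_{r,B}(n^{r-2})$ solutions in $A^r$.
\end{lemma}

\begin{proof}
Let $f_j$ and $\phi_j$ be the $j$-fold convolution powers of $1_A$ and $\chi_n$. We claim that, uniformly in finite $W\subset G$,
\begin{equation}\label{eq:majorize}
\sum_{x\in W}f_j(x)\le\int_{-|W|/2}^{|W|/2}\phi_j+O(n^{j-1}).
\end{equation}
This is clear for $j=1$. For the inductive step, put $g=1_W*1_{-A}$ and $\psi=\chi_{|W|}*\chi_n$. Let $\downarrow$ denote decreasing rearrangement on $[0,\infty)$. The inductive hypothesis and Lemma~\ref{lem:three-sets} give, for all $y\ge0$,
\[
\int_0^yf_j^\downarrow\le\int_0^y\phi_j^\downarrow+O(n^{j-1}),
\qquad
\int_0^yg^\downarrow\le\int_0^y\psi^\downarrow+O(n).
\]
(Non-integer $y$ are covered because the right sides are concave.) We have $g\le n$ and $\phi_j\le n^{j-1}$, so integrating by parts twice gives
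\[
\sum_Wf_{j+1}=\sum f_jg\le\int f_j^\downarrow g^\downarrow
\le\int\phi_j^\downarrow g^\downarrow+O(n^j)
\le\int\phi_j^\downarrow\psi^\downarrow+O(n^j).
\]
Both $\phi_j$ and $\psi$ are symmetric decreasing. So the last integral is $\int\phi_j\psi=\int_{-|W|/2}^{|W|/2}\phi_{j+1}$, which proves \eqref{eq:majorize}.

Now take $j=r-1$ and $W=\lambda-A$. The main term is $\phi_r(0)$, and Fourier inversion gives $\phi_r(0)=\sigma_rn^{r-1}$.
\end{proof}

\section{Recovering the curve}\label{sec:curve}

Let $P\subset\PP^{r-1}(\R)$ have $n>r$ points, at most $r$ of them on any hyperplane. Call an $r$-subset lying on a hyperplane a \emph{block}. Any $r-1$ points of $P$ are independent and lie in at most one block. Projection from a point of $P$ gives a configuration of $n-1$ points with the same property in rank $r-1$.

By a \emph{genus-one curve} in $\PP^{r-1}$ we mean a geometrically integral nondegenerate curve of degree $r$ and arithmetic genus one. If it is defined over $K$ and has a smooth $K$-point, it is isomorphic to a cubic over $K$. In that case $r$ distinct smooth points lie on a hyperplane exactly when their sum is a fixed element $\lambda$.

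We need two known facts.

The first is the trisecant lemma. Let $Z$ be a reduced complex projective curve with no planar component. Then projection from all but finitely many points of $Z$ is birational onto its image. The number of exceptions is bounded in terms of the degree and the ambient dimension, as one sees by applying the lemma to an ultraproduct of curves.

The second is a theorem of Lin and Swanepoel \cite{LS1}: any $n$ points on a smooth rational quartic in $\PP^3_\C$ span $O(n^{8/3})$ coplanar quadruples.

\begin{proposition}\label{prop:curve}
For $r\ge3$ and $\delta>0$ there is $\eta>0$ such that, for large $n$, every family of at least $\delta n^{r-1}$ blocks contains at least $\eta n^{r-1}$ blocks lying on one genus-one curve.
\end{proposition}

\begin{proof}
The case $r=3$ is Theorem~\ref{thm:CT}. Let $r\ge4$ and argue by induction. Order each block as $(p_1,\dots,p_r)$. Call a family \emph{dense} if it has $\gg n^{r-1}$ members; implied constants depend only on $r$ and $\delta$.

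\emph{Step 1: cones.}
Given a dense family and an index $i$, there are $\gg n$ points $p$ which occur as $p_i$ in $\gg n^{r-2}$ blocks. Project from each such $p$ and use the inductive hypothesis. We get a cone $X_p$, with vertex $p$, over a genus-one curve of degree $r-1$. It contains $\gg n^{r-2}$ of the blocks with $p_i=p$, and these blocks together form a dense subfamily.

An irreducible surface which is a cone with two different vertices is a plane. So the surfaces $X_p$ are distinct, and any two meet in a set of dimension at most one and bounded degree.

\emph{Step 2: curves of bounded degree.}
Fix a small $\epsilon>0$. A point lying on fewer than $\epsilon n$ of the cones occurs as some $p_j$, $j\ne i$, in $O(\epsilon n^{r-2})$ blocks of the subfamily. Choose a sufficiently large bounded number of cones at random. For some choice, all but $\epsilon n$ of the other points lie on at least two of the chosen cones.

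After discarding $O(\epsilon n^{r-1})$ blocks, all $p_j$ with $j\ne i$ therefore lie in a fixed algebraic set of dimension at most one and bounded degree. Carry out Steps 1 and 2 first with $i=1$ and then with $i=2$. By the pigeonhole principle, we obtain a dense family with $p_j\in Z_j$ for all $j$, where $Z_1,\dots,Z_r$ are irreducible complex curves of bounded degree. Each $Z_j$ contains $\gg n$ points of $P$, so it is nondegenerate.

\emph{Step 3: a single curve of degree $r$.}
Apply Step 1 to this family with $i=1$. For $\gg n$ points $p\in Z_1$, the cone $X_p$ contains $\gg n$ points of each of $Z_2,\dots,Z_r$. By B\'ezout's theorem it contains these curves, so they have the same image under projection from $p$.

The trisecant lemma for $\bigcup Z_j$ now gives $Z_2=\dots=Z_r$. Repeating the argument with $i=2$ shows that all the $Z_j$ equal one curve $Z$. For $\gg n$ smooth points $p\in Z$, projection from $p$ maps $Z$ birationally onto a genus-one curve of degree $r-1$. Hence $\deg Z=r$.

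\emph{Step 4: the genus.}
By Castelnuovo's bound, $Z$ has arithmetic genus $0$ or $1$. Suppose it is $0$, so that $Z$ is smooth and rational. For $r=4$ this contradicts the theorem of Lin and Swanepoel.

Let $r\ge5$. Then $Z$ is the projection of a rational normal curve in $\PP^r$ from a point $o$ which lies on no secant or tangent line. Whenever the projection of $Z$ from $p$ is singular, $o$ lies in the span of a divisor of degree $3$ containing $p$. Divisors of degree at most $6$ on the rational normal curve are linearly independent. So two distinct such divisors would put $o$ in the span of their common part, which has degree at most $2$. This is impossible, and hence at most three points $p$ give a singular projection. But a rational curve of arithmetic genus one is singular, which contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
For the lower bound, take the points $(1:x:\dots:x^{r-2}:x^r)$, with $x$ running through $n$ consecutive integers centered within $1$ of $0$. A hyperplane contains at most $r$ of them, and $r$ of them form a block exactly when their parameters sum to zero. There are $(\sigma_r+o(1))n^{r-1}/r!$ such subsets.

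For the upper bound, fix $\delta>0$. Repeated use of Proposition~\ref{prop:curve} puts all but $\delta n^{r-1}$ blocks on $O_\delta(1)$ distinct genus-one curves. If these contain $n_i$ points of $P$, then $n_i\gg_\delta n$ and $\sum n_i\le n+O_\delta(1)$. Each curve has more than $r^2$ points over $K$, so it coincides with its conjugates over $K$ and is defined over $K$. Its singular point, if it has one, lies in $O(n^{r-2})$ blocks. By Lemma~\ref{lem:r-sums}, the total number of blocks is at most
\[
\delta n^{r-1}+\frac{\sigma_r}{r!}\sum n_i^{r-1}+O_\delta(n^{r-2})
\le\Bigl(\frac{\sigma_r}{r!}+\delta+o(1)\Bigr)n^{r-1}.
\]
Now let $\delta\to0$.
\end{proof}

\section{Complement on uniform boundedness}\label{sec:complement}

The orchard function of a real field determines whether its torsion is bounded. When it is, the constant term determines the largest torsion group occurring in positive rank.

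\begin{corollary}\label{cor:converse}
For every subfield $K\subset\R$,
\[
\limsup_{n\to\infty}\frac{t_{K,3}(n)}{n^2}=
\begin{cases}
1/8,&\text{if $K$ has a torsion bound},\\
1/6,&\text{otherwise}.
\end{cases}
\]
In the first case, let $h$ be the largest order of a group in $\cH(K)$. Then
\[
\limsup_{n\to\infty}\Bigl(t_{K,3}(n)-\frac{n(n-2)}8\Bigr)=\frac{h^2+6h+8\gcd(h,3)}{24},
\]
and this number determines $h$.
\end{corollary}

\begin{proof}
Suppose that $K$ has no torsion bound. Then the groups $G_C$ contain finite subgroups of arbitrarily large order $n$. In the embedding by $|3O|$, such a subgroup has at least $n(n-3)/6$ triples. Counting pairs gives $t_{K,3}(n)\le n^2/6$.

Suppose that $K$ has a torsion bound. Every finite subgroup $H$ of a real cubic has $|H[3]|=\gcd(|H|,3)$. Moreover $h\ge16$, since $\Q\subset K$, and the displayed expression at $h\ge16$ exceeds its value at every smaller positive integer. The assertions now follow from Theorem~\ref{thm:K} and Lemma~\ref{lem:c-bounds}.
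\end{proof}

In particular, for a real number field $K$, any bound of the form $t_{K,3}(n)\le(\frac16-\epsilon)n^2$ for large $n$ implies uniform boundedness of torsion for elliptic curves over $K$. Over $\Q$, the constant $15$ records that the largest torsion subgroup of a curve of positive rank has order $16$.

\begin{thebibliography}{99}

\bibitem{AM} A.~O.~L. Atkin and F.~Morain, \emph{Finding suitable curves for the elliptic curve method of factorization}, Math. Comp. \textbf{60} (1993), 399--405.

\bibitem{Baker} M.~Baker, \emph{Elliptic matroids and modular curves}, arXiv:2608.05299 (2026).

\bibitem{BR} L.~Borisov and X.~Roulleau, \emph{Modular curves $X_1(n)$ as moduli spaces of point arrangements and applications}, arXiv:2404.04364 (2024).

\bibitem{BGS} S.~A. Burr, B.~Gr\"unbaum and N.~J.~A. Sloane, \emph{The orchard problem}, Geom. Dedicata \textbf{2} (1974), 397--424.

\bibitem{CT} \emph{Collinear triples, cubic curves, and long lines}, preprint, arXiv:2612.21250 (2026).

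\bibitem{Dujella} A.~Dujella, \emph{High rank elliptic curves with prescribed torsion}, online tables, University of Zagreb.

\bibitem{ENR} G.~Elekes, M.~B. Nathanson and I.~Z. Ruzsa, \emph{Convexity and sumsets}, J. Number Theory \textbf{83} (2000), 194--201.

\bibitem{ES} G.~Elekes and E.~Szab\'o, \emph{On triple lines and cubic curves: the orchard problem revisited}, arXiv:1302.5777.

\bibitem{GT} B.~Green and T.~Tao, \emph{On sets defining few ordinary lines}, Discrete Comput. Geom. \textbf{50} (2013), 409--468.

\bibitem{LS1} A.~Lin and K.~Swanepoel, \emph{On sets defining few ordinary planes}, J. London Math. Soc. \textbf{100} (2019), 937--956.

\bibitem{LS2} A.~Lin and K.~Swanepoel, \emph{On sets defining few ordinary hyperplanes}, Discrete Analysis 2020:4.

\bibitem{Mazur} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem{Merel} L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

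\bibitem{Szekely} L.~A. Sz\'ekely, \emph{Crossing numbers and hard Erd\H{o}s problems in discrete geometry}, Combin. Probab. Comput. \textbf{6} (1997), 353--358.

\end{thebibliography}

\end{document}
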